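\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pt}{\partial_t}
\newcommand{\nor}[1]{\lVert #1 \rVert}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}

\title[Trace estimates via an enstrophy barrier]{Vorticity interior trace estimates via an enstrophy barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Yang's a priori trace estimates for the vorticity and its derivatives in the 3D incompressible Navier--Stokes equation. The main ingredient is a barrier for the local enstrophy. It yields pressure-free $\varepsilon$-regularity for classical solutions from a single differential inequality, without De Giorgi iteration or the local energy inequality. The trace estimates then follow from Fubini's theorem, without maximal functions or a covering lemma for skewed cylinders.
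\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

The purpose of this paper is to give an elementary proof of the vorticity trace theorem of Yang \cite{yang2023}. Let $\Omega$ be a three-dimensional Lipschitz domain, $T \in (0, \infty]$, and $\Omega_T = (0, T) \times \Omega$. We consider classical solutions of
\begin{align}
    \label{eqn:ns}
    &\pt u + u \cdot \nabla u + \nabla P = \Delta u, \quad \div u = 0 && \text{in } \Omega_T, \\
    \label{eqn:no-slip}
    &u = 0 && \text{on } (0, T) \times \partial \Omega,
\end{align}
where $\partial \Omega$ may be empty. The vorticity $\omega = \curl u$ obeys
\begin{align}
    \label{eqn:vorticity}
    \pt \omega - \Delta \omega = \curl (u \times \omega).
\end{align}
The question is how large $\omega$ and its derivatives can be on a moving point, curve or surface $\Gamma_t$, when only the total dissipation $\nor{\nabla u}_{L^2(\Omega_T)}^2$ is known.

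\subsection{Main result}

Write $\Gamma_T = \{(t, x) : 0 < t < T,\ x \in \Gamma_t\}$ and
\begin{align}
    \label{eqn:rstar}
    r_*(t, x) = \frac{1}{L + 4} \min \bigl\{ \sqrt t,\ \dist(x, \partial \Omega),\ r_0 \bigr\}.
\end{align}
The constants $L$ and $r_0$, and the norms below, are defined in Section \ref{sec:preliminary}. We prove the following statement, which is \cite[Theorem 1.1]{yang2023}.

\begin{theorem}
    \label{thm:main}
    There are universal constants $C_n > 0$, $n \ge 0$, and a constant $C_L$ depending only on $L$, with the following property. Let $\Omega$ and the $d$-dimensional graphs $\Gamma_t$ satisfy Assumptions \ref{ass:domain} and \ref{ass:graph}, and let $u$ be a classical solution of \eqref{eqn:ns}--\eqref{eqn:no-slip}. Then there is a measurable function $s_1 : \Omega_T \to [0, \infty]$ such that
    \begin{align}
        \label{eqn:pointwise}
        |\nabla^n \omega(t, x)| \le C_n s_1(t, x)^{-n-2} \qquad \text{for all } (t, x) \in \Omega_T,\ n \ge 0,
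    \end{align}
    and such that the following estimates hold.
    \begin{enumerate}[\upshape (a)]
        \item If $0 \le d \le 3$, then
        \[
            \nor{s_1^{-1} \ind{s_1 < r_*}}_{L^{d+1, \infty}(\Gamma_T)}^{d+1} \le C_L \nor{\nabla u}_{L^2(\Omega_T)}^2.
        \]
        \item If $2 \le d \le 3$, then at every time $t \in (0, T)$,
        \[
            \nor{s_1^{-1}(t) \ind{s_1 < r_*}}_{L^{d-1, \infty}(\Gamma_t)}^{d-1} \le C_L \nor{\nabla u}_{L^2(\Omega_T)}^2.
        \]
    \end{enumerate}
\end{theorem}

Two cases of (a) connect to earlier work.
\begin{enumerate}
    \item For $d = 3$ and $n = 1$, it bounds $\nabla \omega$ locally in $L^{4/3, \infty}$. Second derivative estimates of this kind are due to Constantin \cite{constantin1990} and Lions \cite{lions1996}. Vasseur \cite{vasseur2010} reached all higher derivatives by blowing up along a mollified flow, and Choi and Vasseur \cite{choi2014} obtained the weak endpoint. In $\R^3$, Vasseur and Yang \cite{vasseur2021} refined the vorticity estimates in the Lorentz scale.

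    \item For $d = 2$ and $n = 0$, it gives an $L^{3/2, \infty}$ trace of $\omega$ on interior surfaces. A boundary counterpart, for an averaged vorticity, appears in \cite{vasseur2023}.
\end{enumerate}

\subsection{Comparison with the known proof}

The only proof of Theorem \ref{thm:main} that we know is the one in \cite{yang2023}. It has a local part and a global part, and we replace both.

The local part is the pressure-free $\varepsilon$-regularity theorem of \cite{vasseur2021}. That theorem is proved by building a new velocity from the localized vorticity, estimating it in the energy space, and running a De Giorgi iteration. We start instead from an observation that goes back to Leray \cite{leray1934}. In $\R^3$ the enstrophy $y = \nor{\omega}_{L^2}^2$ satisfies $y' \le C y^3$. Hence the length $1/y$ shrinks at speed at most $Cy$, and this speed is integrable in time. To localize this, we choose a length $\delta(t, x)$ that shrinks at a large multiple of the local dissipation rate, and we show that
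\[
    \delta \int_{B_{\delta/2}(x)} |\omega|^2 < 1 .
\]
The proof looks at the first point where a smoothed version of this inequality fails. There, the failure itself forces the dissipation rate to be at least of order $1/\delta$. So $\delta$ is shrinking fast enough to beat every term in the enstrophy balance, which is a contradiction.

The global part in \cite{yang2023} uses scale and averaging operators, the maximal function of $\nabla u$, and the covering theory for admissible skewed cylinders from \cite{yang2022}. We use the fact that $\varepsilon$-regularity controls a whole ball, and not only its center. One bad point at scale $\rho$ therefore makes the dissipation large along every trajectory ending in a ball of radius $\rho/8$. Fubini's theorem then bounds the measure of the bad points on any graph.

Several ideas are borrowed. The moving frame and the use of its incompressibility in \eqref{eqn:fubini} are from Vasseur \cite[Section 3]{vasseur2010}. A local enstrophy with a shrinking cutoff was used by Tao \cite[Theorem 10.1]{tao2013}; there the speed is a multiple of $\nor{u(t)}_{L^\infty}$ and the initial local enstrophy is assumed small. Examining an extremal point of a distance-weighted, scale-invariant quantity is a familiar device in geometric analysis; see Schoen \cite{schoen1984}. The bootstrap to higher derivatives is of Serrin's type \cite{serrin1962}. The idea that the no-slip condition keeps good cylinders inside $\Omega$ is from \cite{yang2023}, although our proof of it is different. What we add is the barrier of Lemma \ref{lem:barrier} and the direct passage to traces in Proposition \ref{prop:level}.

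The barrier needs a classical solution, which is the hypothesis of Theorem \ref{thm:main}. We do not recover the parts of \cite{vasseur2021,yang2023} that concern suitable weak solutions, nor the other results of those papers.

Section \ref{sec:preliminary} fixes the setting and lists the textbook inequalities that we use. Section \ref{sec:local} proves $\varepsilon$-regularity at the unit scale, and Section \ref{sec:lagrangian} transfers it to the moving frame. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Preliminary}
\label{sec:preliminary}

The geometric hypotheses are those of \cite{yang2023}.

\begin{assumption}
    \label{ass:domain}
    The set $\Omega \subset \R^3$ is open and nonempty. There are $r_0, L > 0$ such that, within distance $r_0$ of any boundary point, $\partial \Omega$ is an $L$-Lipschitz graph with $\Omega$ on one side. We also allow $\Omega = \T^3$, with period $r_0 = 1$.
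\end{assumption}

\begin{assumption}
    \label{ass:graph}
    Each $\Gamma_t \subset \Omega$ is, in suitable orthonormal coordinates, the graph of an $L$-Lipschitz map from a subset of $\R^d$ to $\R^{3-d}$.
\end{assumption}

Let $\mu_t$ be the $d$-dimensional Hausdorff measure restricted to $\Gamma_t$, and equip $\Gamma_T$ with $\mathrm d \mu_T = \mathrm d \mu_t \dd t$. For either measure, the weak norm is given by
\[
    \nor{f}_{L^{p, \infty}(\mu)}^p = \sup_{\lambda > 0} \lambda^{-p} \mu(\{|f| > 1/\lambda\}).
\]
The two assumptions enter only through the following consequences, valid for $0 < r \le r_0/2$:
\begin{align}
    \label{eqn:density}
    |B_r(y) \setminus \Omega| &\ge c_L r^3 && \text{for all } y \in \partial \Omega, \\
    \label{eqn:growth}
    \mu_t(B_r(z)) &\le C_L r^d && \text{for all } z \text{ and } t.
\end{align}
Constants $C$ are universal unless a dependence is indicated, and $Q_r = [-r^2, 0] \times \overline{B_r}$.

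A classical solution is continuous on $(0, T) \times \overline \Omega$, and all its spatial derivatives are continuous in $\Omega_T$ (see \cite{serrin1962}). By \eqref{eqn:vorticity}, $\omega$ and its spatial derivatives are $C^1$ in time. We assume $\nabla u \in L^2(\Omega_T)$, since otherwise there is nothing to prove, and we extend $u$ by zero outside $\Omega$. By \eqref{eqn:no-slip}, for almost every $t$ the extension is divergence free and belongs to $H^1_{\mathrm{loc}}$, with gradient zero outside $\Omega$. When $\Omega = \T^3$, functions are viewed as periodic on $\R^3$, and integrals over the whole space are taken over one period.

Besides the Sobolev and Poincar\'e inequalities, we use four standard estimates. For a vector field $f \in C_c^\infty(B_1)$,
\begin{align}
    \label{eqn:lady}
    \nor{f}_{L^4} &\le C \nor{f}_{L^2}^{1/4} \nor{\nabla f}_{L^2}^{3/4}, \\
    \label{eqn:biot}
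    \nor{f}_{L^\infty} &\le C \bigl( \nor{\curl f}_{L^4} + \nor{\div f}_{L^4} \bigr).
\end{align}
The first is Ladyzhenskaya's inequality. For the second, $-\Delta f = \curl \curl f - \nabla \div f$ gives $|f| \le C |x|^{-2} * (|\curl f| + |\div f|)$, and $|x|^{-2} \in L^{4/3}(B_2)$. Next, for $n \ge 1$ and $R < R'$, with constants depending on $n, R, R'$,
\begin{align}
    \label{eqn:elliptic}
    \nor{f}_{H^{n+1}(B_R)} &\le C \bigl( \nor{\curl f}_{H^n(B_{R'})} + \nor{f}_{L^2(B_{R'})} \bigr) && \text{if } \div f = 0, \\
    \label{eqn:product}
    \nor{fg}_{H^k(B_R)} &\le C \nor{f}_{H^{n+1}(B_R)} \nor{g}_{H^k(B_R)} && \text{if } 0 \le k \le n + 1.
\end{align}
These are the interior estimate for the Laplacian and the Sobolev product rule.

\section{Blow-up technique and \texorpdfstring{$\varepsilon$}{epsilon}-regularity: unit scale}
\label{sec:local}

Throughout this section, $v$ is a vector field on $Q_1$ whose spatial derivatives of all orders $n \ge 0$ are continuous, and
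\begin{align}
    \label{eqn:local}
    \div v = 0, \qquad \zeta = \curl v, \qquad \pt \zeta - \Delta \zeta = \curl(v \times \zeta).
\end{align}
We set
\[
    a(t) = \nor{v(t)}_{H^1(B_1)}^2 .
\]
This function is continuous, and $\nor{\zeta(t)}_{L^2(B_1)}^2 \le 2 a(t)$.

\subsection{Local enstrophy}

Fix a radial, radially nonincreasing $\phi \in C_c^\infty(B_1)$ with $\phi = 1$ on $B_{1/2}$. For $B_r(x) \subset B_1$, define
\[
    \phi_{x, r}(y) = \phi \Bigl( \frac{y - x}{r} \Bigr), \qquad
    e(t, x, r) = \int \phi_{x, r}^2 \, |\zeta(t)|^2 \dd y.
\]
Note that $\partial_r e \ge 0$. The important feature of the next estimate is that it is linear in $a$.

\begin{lemma}
    \label{lem:enstrophy}
    For every $M > 0$ there is $C_M > 0$ such that the following holds. If $B_r(x) \subset B_1$ and $r \int_{B_r(x)} |\zeta(t)|^2 \dd y \le M$ at some time $t$, then at that time
    \[
        \pt e(t, x, r) + \nor{\nabla(\phi_{x, r} \zeta)}_{L^2}^2 \le C_M \bigl( r^{-3} + r^{-2} a(t) \bigr).
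    \]
\end{lemma}

\begin{proof}
    Let $b = \nor{v(t)}_{L^6(B_r(x))}$. Since $b^2 \le C a(t)$, it suffices to prove the estimate with $b^2$ in place of $a(t)$. In that form the statement is invariant under the rescaling $v \mapsto r v(t + r^2 \,\cdot\,, x + r \,\cdot\,)$, so we take $x = 0$ and $r = 1$.

    Put $w = \phi \zeta$ and $Y = \nor{\nabla w}_{L^2}$. Testing \eqref{eqn:local} against $\phi^2 \zeta$ gives
    \begin{align*}
        \tfrac12 \pt e + Y^2
        &= \int |\nabla \phi|^2 |\zeta|^2 \dd y + \int (\phi v \times \zeta) \cdot (\curl w + \nabla \phi \times \zeta) \dd y \\
        &\le C_M + C_M \nor{\phi v}_{L^\infty} (Y + 1).
    \end{align*}
    We have $\curl(\phi v) = w + \nabla \phi \times v$ and $\div(\phi v) = \nabla \phi \cdot v$. So \eqref{eqn:biot} and \eqref{eqn:lady} yield
    \[
        \nor{\phi v}_{L^\infty} \le C (\nor{w}_{L^4} + b) \le C_M (Y^{3/4} + b).
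    \]
    By Young's inequality, $\tfrac12 \pt e + Y^2 \le \tfrac12 Y^2 + C_M (1 + b^2)$.
\end{proof}

\subsection{The barrier}

For a constant $K > 0$, let
\[
    \delta(t, x) = \frac{1 + t - |x|}{2} - K \int_{-1}^t a(s) \dd s, \qquad (t, x) \in Q_1.
\]
This function is $C^1$ in $t$ and $\frac12$-Lipschitz in $x$. Where $\delta > 0$, we have $\delta \le \frac12$ and $B_\delta(x) \subset B_1$.

\begin{lemma}
    \label{lem:barrier}
    There is a universal $K$ such that $\delta(t, x) \, e(t, x, \delta(t, x)) < 1$ wherever $\delta(t, x) > 0$.
\end{lemma}

\begin{proof}
    Let $W(t, x) = \delta \, e(t, x, \delta)$ where $\delta = \delta(t, x) > 0$, and let $W = 0$ elsewhere. Since $\zeta$ is continuous and bounded, $W$ is continuous on the compact set $Q_1$. It vanishes at time $-1$. Suppose that $W$ reaches the value $1$. Let $t$ be the first time at which it does, choose $x$ with $W(t, x) = 1$, and put $r = \delta(t, x) \in (0, \frac12]$. Then
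    \begin{align}
        \label{eqn:touch}
        W(t, \cdot) \le 1, \qquad e(t, x, r) = \frac1r, \qquad \pt W(t, x) \ge 0.
    \end{align}

    We first bound the enstrophy on all of $B_r(x)$. For $z \in B_r(x)$ we have $\delta(t, z) \ge r/2$, and so
    \[
        \frac r2 \int_{B_{r/4}(z)} |\zeta(t)|^2 \dd y \le W(t, z) \le 1.
    \]
    A universal number of these balls cover $B_r(x)$. Thus Lemma \ref{lem:enstrophy} applies at $(t, x, r)$ with a universal $M$, which does not depend on $K$.

    Next, $1/r = e(t, x, r) \le 2 a(t)$, and in particular $a(t) \ge 1$. Therefore
    \[
        \pt e \le 3 C_M \frac{a(t)}{r^2}, \qquad \pt \delta = \frac12 - K a(t) \le -(K - 1) a(t).
    \]
    Take $K = 3 C_M + 2$. Since $\partial_r e \ge 0$ and $e = 1/r$, the chain rule gives
    \[
        \pt W(t, x) = r \, \pt e + (e + r \, \partial_r e) \, \pt \delta \le \bigl( 3 C_M - (K - 1) \bigr) \frac{a(t)}{r} < 0.
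    \]
    This contradicts \eqref{eqn:touch}.
\end{proof}

\subsection{Higher derivatives}

When $\int a$ is small, the barrier stays positive on a fixed cylinder. The remaining estimates are linear.

\begin{theorem}
    \label{thm:local}
    There are universal constants $\eta_0 > 0$ and $C_n > 0$ such that
    \[
        \int_{-1}^0 a(t) \dd t \le \eta_0 \qquad \text{implies} \qquad \nor{\nabla^n \zeta}_{L^\infty(Q_{1/8})} \le C_n \quad \text{for all } n \ge 0.
    \]
\end{theorem}

\begin{proof}
    Take $\eta_0 = 1/(16 K)$, and let $R_n = (1 + 2^{-n})/8$. In this proof $C$ may depend on $n$. By Sobolev embedding, it is enough to show for every $n \ge 0$ that
    \begin{align}
        \label{eqn:induction}
        \sup_{-R_n^2 \le t \le 0} \nor{\zeta(t)}_{H^n(B_{R_n})}^2 + \int_{-R_n^2}^0 \nor{\zeta(t)}_{H^{n+1}(B_{R_n})}^2 \dd t \le C.
    \end{align}

    \noindent\textbf{Step 1: $n = 0$.}
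    On $Q_{1/2}$ we have $\delta \ge \frac18 - \frac1{16} = \frac1{16}$. By Lemma \ref{lem:barrier}, $\int_{B_{1/32}(x)} |\zeta(t)|^2 \le 16$ for all $(t, x) \in Q_{1/2}$. Hence $\nor{\zeta(t)}_{L^2(B_{1/2})} \le C$ for $-\frac14 \le t \le 0$. Apply Lemma \ref{lem:enstrophy} with $x = 0$ and $r = \frac12$, and integrate over this time interval. This bounds $\nabla \zeta$ in $L^2(Q_{1/4})$, and \eqref{eqn:induction} follows for $n = 0$.

    \noindent\textbf{Step 2: from $n - 1$ to $n$.}
    Let $R = (R_{n-1} + R_n)/2$. By \eqref{eqn:elliptic} and the induction hypothesis, $m(t) = \nor{v(t)}_{H^{n+1}(B_R)}$ is bounded in $L^2(-R^2, 0)$. Fix $\chi \in C_c^\infty((-R^2, 0] \times B_R)$ with $\chi = 1$ on $Q_{R_n}$. Then $w = \chi \zeta$ solves $\pt w - \Delta w = g$, where
    \[
        g = \curl(v \times w) - \nabla \chi \times (v \times \zeta) + (\pt \chi - \Delta \chi) \zeta - 2 (\nabla \chi \cdot \nabla) \zeta.
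    \]
    By \eqref{eqn:product},
    \[
        \nor{g}_{H^{n-1}} \le C \bigl( m \nor{w}_{H^n} + h \bigr), \qquad h = m \nor{\zeta}_{H^{n-1}(B_R)} + \nor{\zeta}_{H^n(B_R)}.
    \]
    The induction hypothesis bounds $h$ in $L^2(-R^2, 0)$. With the norms $\nor{w}_{H^k} = \nor{(1 - \Delta)^{k/2} w}_{L^2(\R^3)}$, the energy estimate for the heat equation reads
    \[
        \frac{\mathrm d}{\mathrm d t} \nor{w}_{H^n}^2 + \nor{w}_{H^{n+1}}^2 \le 2 \nor{w}_{H^n}^2 + \nor{g}_{H^{n-1}}^2 \le C (1 + m^2) \nor{w}_{H^n}^2 + C h^2.
    \]
    Since $w(-R^2) = 0$, Gr\"onwall's inequality gives \eqref{eqn:induction}.
\end{proof}

\section{Blow-up technique and \texorpdfstring{$\varepsilon$}{epsilon}-regularity: Lagrangian frame}
\label{sec:lagrangian}

We return to the solution $u$. Fix a nonnegative $\varphi \in C_c^\infty(B_1)$ with $\int \varphi = 1$. For $0 < \rho \le r_0/2$, define the mollified velocity and its flow by
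\begin{gather*}
    u_\rho(s, z) = \int \varphi(y) \, u(s, z + \rho y) \dd y, \\
    \partial_s X_\rho(s; t, z) = u_\rho(s, X_\rho(s; t, z)), \qquad X_\rho(t; t, z) = z.
\end{gather*}
The field $u_\rho$ is divergence free, and it is continuous together with its spatial derivatives. The bound $\nor{\nabla u_\rho(s)}_{L^\infty} \le C \rho^{-3/2} \nor{\nabla u(s)}_{L^2}$ is locally integrable in $s$. So the flow exists for all $s, t \in (0, T)$, it is $C^1$, and $z \mapsto X_\rho(s; t, z)$ is a volume-preserving diffeomorphism of the whole space.

For $\rho^2 < t < T$, the scaled dissipation along a trajectory is
\[
    F_\rho(t, z) = \frac1\rho \int_{t - \rho^2}^t \int_{B_{2\rho}} |\nabla u(s, X_\rho(s; t, z) + y)|^2 \dd y \dd s.
\]
Integrating first in $z$ and using volume preservation, we get
\begin{align}
    \label{eqn:fubini}
    \int F_\rho(t, z) \dd z = |B_2| \, \rho^2 \int_{t - \rho^2}^t \nor{\nabla u(s)}_{L^2(\Omega)}^2 \dd s.
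\end{align}

\begin{lemma}
    \label{lem:frame}
    There is $\eta > 0$, depending only on $L$, with the following property. Let $(t, x) \in \Omega_T$ and $0 < \rho \le 2 r_*(t, x)$. If $F_\rho(t, z) \le \eta$ for at least one $z \in B_{\rho/8}(x)$, then
    \[
        |\nabla^n \omega(t, x)| \le C_n \rho^{-n-2} \qquad \text{for all } n \ge 0,
    \]
    where $C_n$ are the universal constants of Theorem \ref{thm:local}.
\end{lemma}

\begin{proof}
    By \eqref{eqn:rstar}, $2 \rho \le \min\{\sqrt t, \dist(x, \partial \Omega), r_0\}$. Write $X(s) = X_\rho(s; t, z)$ and $I = [t - \rho^2, t] \subset (0, T)$.

    \noindent\textbf{Step 1: $\overline{B_\rho(X(s))} \subset \Omega$ for $s \in I$.}
    At time $t$, the point $X(t) = z$ lies in $\Omega$ at distance more than $3\rho/2$ from $\partial \Omega$. If the claim fails, there is an interval $J \subset I$ on which $\dist(X, \partial \Omega) \le 3\rho/2$ and during which $X$ travels at least $\rho/2$. For $s \in J$, the ball $U_s = B_{2\rho}(X(s))$ contains a ball of radius $\rho/2$ centered on $\partial \Omega$. By \eqref{eqn:density}, $u(s)$ vanishes on a fixed fraction of $U_s$. Poincar\'e's inequality then gives, for almost every $s \in J$,
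    \[
        |\dot X(s)| \le C \rho^{-3/2} \nor{u(s)}_{L^2(U_s)} \le C_L \rho^{-1/2} \nor{\nabla u(s)}_{L^2(U_s)}.
    \]
    By the Cauchy--Schwarz inequality,
    \[
        \frac\rho2 \le \int_J |\dot X| \dd s \le C_L \, \rho \, F_\rho(t, z)^{1/2} \le C_L \, \rho \, \eta^{1/2}.
    \]
    This is impossible if $\eta$ is small in terms of $L$.

    \noindent\textbf{Step 2: rescaling.}
    For $(\tau, y) \in Q_1$ and $s = t + \rho^2 \tau$, set
    \[
        v(\tau, y) = \rho \bigl( u(s, X(s) + \rho y) - \dot X(s) \bigr).
    \]
    By Step 1, $v$ has the regularity required in Section \ref{sec:local}. Its curl is $\zeta(\tau, y) = \rho^2 \omega(s, X(s) + \rho y)$. Since $\curl(\dot X \times \omega) = -(\dot X \cdot \nabla) \omega$, equation \eqref{eqn:vorticity} becomes \eqref{eqn:local}. The definition of $X$ gives $\int \varphi \, v(\tau) \dd y = 0$, so Poincar\'e's inequality yields
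    \[
        \int_{-1}^0 \nor{v(\tau)}_{H^1(B_1)}^2 \dd \tau \le C \int_{Q_1} |\nabla v|^2 \le C F_\rho(t, z) \le C \eta.
    \]
    Choose $\eta$ so that also $C \eta \le \eta_0$. The lemma follows from Theorem \ref{thm:local}, evaluated at the point $(0, (x - z)/\rho) \in Q_{1/8}$.
\end{proof}

\section{Traces of the vorticity}
\label{sec:proof}

\subsection{Level sets of the scale function}

With $C_n$ from Theorem \ref{thm:local} and the convention $C_n/0 = \infty$, define
\begin{align}
    \label{eqn:s1}
    s_1(t, x) = \inf_{n \ge 0} \left( \frac{C_n}{|\nabla^n \omega(t, x)|} \right)^{\frac1{n+2}}.
\end{align}
This is an infimum of continuous functions with values in $(0, \infty]$, so it is Borel. It satisfies \eqref{eqn:pointwise} by construction. For $\rho > 0$ let
\[
    E_\rho(t) = \{ x \in \Omega : s_1(t, x) < \rho \le 2 r_*(t, x) \}.
\]
This set is empty unless $t \ge 4 \rho^2$ and $\rho \le r_0/2$.

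\begin{proposition}
    \label{prop:level}
    For every $\rho > 0$ and every $t \in (\rho^2, T)$,
    \[
        \mu_t(E_\rho(t)) \le C_L \, \rho^{d-1} \int_{t - \rho^2}^t \nor{\nabla u(s)}_{L^2(\Omega)}^2 \dd s.
    \]
\end{proposition}

\begin{proof}
    We may assume $\rho \le r_0/2$. If $x \in E_\rho(t)$, the conclusion of Lemma \ref{lem:frame} fails at $(t, x)$. Hence $F_\rho(t, \cdot) > \eta$ on the entire ball $B_{\rho/8}(x)$. Integrate over this ball and then in $x$, and exchange the integrals:
    \begin{align*}
        \eta \, |B_{\rho/8}| \, \mu_t(E_\rho(t))
        &\le \int_{E_\rho(t)} \int_{B_{\rho/8}(x)} F_\rho(t, z) \dd z \dd \mu_t(x) \\
        &\le \int F_\rho(t, z) \, \mu_t(B_{\rho/8}(z)) \dd z.
    \end{align*}
    By \eqref{eqn:growth} and \eqref{eqn:fubini}, the last integral is at most $C_L \rho^{d+2} \int_{t - \rho^2}^t \nor{\nabla u(s)}_{L^2(\Omega)}^2 \dd s$. Dividing by $\eta |B_{\rho/8}|$ gives the claim.
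\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
    Let $s_1$ be given by \eqref{eqn:s1}; it remains to prove (a) and (b). Fix $\lambda > 0$ and put $\rho_k = 2^{-k} \lambda$. We claim that, at each time $t$,
    \begin{align}
        \label{eqn:dyadic}
        \bigl\{ s_1^{-1} \ind{s_1 < r_*} > 1/\lambda \bigr\} = \bigl\{ s_1 < \min\{\lambda, r_*\} \bigr\} \subset \bigcup_{k \ge 0} E_{\rho_k}(t).
    \end{align}
    Indeed, at a point of this set take the least $k \ge 0$ with $\rho_k \le 2 r_*$. Either $k = 0$ and $\rho_k = \lambda$, or $k \ge 1$ and $\rho_k > r_*$. In both cases $s_1 < \rho_k$.

    (a) Integrating Proposition \ref{prop:level} in time gives
    \[
        \int_0^T \mu_t(E_\rho(t)) \dd t \le C_L \, \rho^{d+1} \nor{\nabla u}_{L^2(\Omega_T)}^2.
    \]
    Since $\sum_k \rho_k^{d+1} \le 2 \lambda^{d+1}$, the inclusion \eqref{eqn:dyadic} shows that
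    \[
        \mu_T \bigl( \bigl\{ s_1^{-1} \ind{s_1 < r_*} > 1/\lambda \bigr\} \bigr) \le C_L \, \lambda^{d+1} \nor{\nabla u}_{L^2(\Omega_T)}^2.
    \]

    (b) At any fixed time, Proposition \ref{prop:level} gives $\mu_t(E_\rho(t)) \le C_L \, \rho^{d-1} \nor{\nabla u}_{L^2(\Omega_T)}^2$. For $d \ge 2$ we have $\sum_k \rho_k^{d-1} \le 2 \lambda^{d-1}$, and so
    \[
        \mu_t \bigl( \bigl\{ s_1^{-1}(t) \ind{s_1 < r_*} > 1/\lambda \bigr\} \bigr) \le C_L \, \lambda^{d-1} \nor{\nabla u}_{L^2(\Omega_T)}^2.
    \]
    As $\lambda > 0$ is arbitrary, both estimates follow.
\end{proof}

\begin{remark}
    The graphs were used only through \eqref{eqn:growth}. The same function $s_1$ therefore satisfies (a) for any measurable family of Borel measures $\mu_t$ obeying \eqref{eqn:growth} with a real exponent $d \in [0, 3]$. It satisfies (b) whenever $d > 1$, with a constant that also depends on $d$.
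\end{remark}

\end{document}
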